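\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\title{Division theorems for discriminant complements over arbitrary flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\dd}{\underline{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{corollary}{Corollary}
\begin{document}
\maketitle

\begin{abstract}
By theorems of Peters--Steenbrink and Gorinov, the rational cohomology of $\GL_{n+1}(\C)$ is a tensor factor of the cohomology of the space of equations of smooth complete intersections in $\C P^n$. We extend this to all flag varieties $G/P$. For hypersurfaces, division holds for the $d$-th power of every ample line bundle as soon as $d\geq 3$, and this bound is sharp. For simple $G$, it holds for complete intersections with all but finitely many polarisations and multidegrees. In $\C P^n$ we divide by a larger group, and answer three questions of Gorinov.
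\end{abstract}

\section{Introduction and main results}

Let $G$ be a simply connected semisimple complex group, and let $P$ be a parabolic subgroup that contains no simple factor of $G$. Set $X=G/P$ and $n=\dim X$. Choose an ample line bundle $A$ on $X$ and integers $\dd=(d_1,\ldots,d_k)$ with $1\leq d_1\leq\cdots\leq d_k$ and $1\leq k\leq n+1$. Put
$$E=A^{d_1}\oplus\cdots\oplus A^{d_k},\qquad \Pi=H^0(X,E).$$
The sections that are not transversal to the zero section form the discriminant $\Sigma\subset\Pi$, and we write $U_{\dd,A}=\Pi\setminus\Sigma$. The group $\tilde G=G\times\C^*$ acts on $U_{\dd,A}$, the second factor by scaling the fibres of $A$. If $(X,A)=(\C P^n,\mathcal O(1))$ and $G=\SL_{n+1}$, we write $U_{\dd,n}$ instead; here $\tilde G$ acts through an isogeny onto $\GL_{n+1}$.

Cohomology is taken with rational coefficients. We say that the {\it division theorem holds} for an action of a connected group $\Gamma$ on a variety $U$ if the stabilisers are finite, the geometric quotient exists, and the orbit maps induce surjections $H^*(U)\to H^*(\Gamma)$. Whenever we prove this, it follows (proposition \ref{orbit}) that the Leray spectral sequence of $U\to U/\Gamma$ degenerates at $E_2$, that
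\begin{equation}\label{div}
H^*(U)\cong H^*(\Gamma)\otimes H^*(U/\Gamma)
\end{equation}
as rings, and that the mixed Hodge polynomial of $U$ is the product of those of $\Gamma$ and $U/\Gamma$. Whenever we disprove it, it is the surjectivity that fails.

C.~Peters and J.~Steenbrink \cite{ps} proved the division theorem for $\GL_{n+1}$ acting on $U_{(d),n}$, $d\geq 3$. A.~Gorinov \cite[theorem 1]{gor} extended it to all $U_{\dd,n}$ with $d_1\geq 2$ and $\dd\neq(2)$. Our first result gives the Peters--Steenbrink range on every flag variety.

\begin{theorem}\label{hyp}
For every $X$, every ample $A$ and every $d\geq 3$, the division theorem holds for the action of $\tilde G$ on $U_{(d),A}$.
\end{theorem}

The bound is sharp, since a nondegenerate quadratic form has an infinite stabiliser. The second result covers complete intersections, as well as line bundles that are not powers. Recall that $X$ is a product of flag varieties of the simple factors of $G$.

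\begin{theorem}\label{ci}
There is a number $N$, depending only on $G$, with the following property. If each factor of $X$ contains a Schubert curve on which $A^{d_k}$ has degree $\geq N$, then the division theorem holds for the action of $\tilde G$ on $U_{\dd,A}$. In particular, if $G$ is simple, it holds for all but finitely many pairs $(A,\dd)$.
\end{theorem}

The closest earlier work is by A.~Gorinov and N.~Konovalov \cite{gk}. They give a criterion for division in terms of the equivariant Euler class of a jet bundle. They apply it to hypersurfaces in projective spaces, in quadrics and in complete flag varieties of rank 2, and to some Fano varieties, and they conjecture that on any given $G/P$ division is generic in the line bundle. Theorem \ref{ci} establishes genericity in a strong sense: the exceptional ample line bundles lie on finitely many affine hyperplanes in $\mathrm{Pic}(X)$, and are finite in number if $G$ is simple. We shall see in section \ref{disc} that the condition on each factor cannot be dropped, and that finiteness of all stabilisers does not imply division.

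In $\C P^n$ one can do better than $\GL_{n+1}$. If $r$ of the degrees are equal, then $\SL_r$ acts on the corresponding equations by taking linear combinations.

\begin{theorem}\label{proj}
Suppose that $d_1\geq 2$ and $\dd\neq(2)$, and choose $r\geq 1$ equations of the same degree. The division theorem holds for the action of $\GL_{n+1}\times\SL_r$ on $U_{\dd,n}$ if and only if $k\leq n$ or $r=1$. It never holds for the group $\GL_{n+1}\times\SL_r\times\SL_{r'}$ attached to two disjoint sets of equations with $r,r'\geq 2$.
\end{theorem}

The case $r=1$ is Gorinov's theorem. The paper \cite{gor} ends by asking whether division holds for three further actions. Let $\mathbf G_{\dd,n}$ be the group generated by the substitutions $f_i\mapsto af_i+gf_j$, where $i\neq j$, $a\in\C^*$ and $\deg g=d_i-d_j$. Let $\mathcal G_{\dd,n}$ be the quotient of $\GL_{n+1}\times\mathbf G_{\dd,n}$ by the subgroup $\C^*$ that acts trivially.

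\begin{corollary}\label{quest}
Suppose that $k\geq 2$ and $d_1\geq 2$.
\begin{enumerate}
\item The division theorem holds for $\mathbf G_{\dd,n}$ acting on $U_{\dd,n}$ if and only if $d_1=\cdots=d_k$.
\item If $d_1=\cdots=d_k$, it holds for $\mathcal G_{\dd,n}$ acting on $U_{\dd,n}$ if and only if $k\leq n$.
\item It holds for $\PGL_{n+1}$ acting on $U_{\dd,n}/\mathbf G_{\dd,n}$ if $d_1=\cdots=d_k$ and $k\leq n$, but it fails for $\dd=(2,2,3)$, $n=4$.
\end{enumerate}
\end{corollary}

Section \ref{prel} reduces the theorems to the statement that a certain ideal contains all Weyl group invariants of positive degree. This reduction is essentially the criterion of \cite{gk}; what is new is its verification. We do this by a $p$-adic estimate in section \ref{padic}, by an inequality for invariant polynomials in section \ref{large}, and by log-concavity in section \ref{pn}. The proofs are assembled in section \ref{proofs}. Section \ref{disc} contains an application, a counterexample and some open questions.

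\section{Notation and preliminaries}\label{prel}

A class in $H^{2m}$ is said to have degree $m$. We write $h_j$ for the complete symmetric polynomial of degree $j$, with $h_j=0$ for $j<0$, and $[z^j]$ for the operation of taking the coefficient of $z^j$.

\subsection{Orbit maps}

\begin{Prop}\label{orbit}
Let a connected reductive group $\Gamma$ act on a smooth connected variety $U$. The map $H^*(U)\to H^*(\Gamma)$ induced by an orbit map is onto if and only if $H^{>0}(B\Gamma)\to H^*_\Gamma(U)$ is zero. If this is so and $U$ is affine, then the division theorem holds, with the consequences listed in the introduction.
\end{Prop}

{\bf Proof.} In the principal bundle $U\times E\Gamma\to U\times_\Gamma E\Gamma$, the primitive generators of $H^*(\Gamma)$ transgress to the images of generators of $H^*(B\Gamma)$. If these images vanish, the primitive generators extend to $U$. Conversely, if they extend, then $H^*_\Gamma(U)\to H^*(U)$ is injective by Leray--Hirsch, while $H^{>0}(B\Gamma)\to H^*(U)$ is zero.

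Under these conditions no stabiliser contains $\C^*$. Otherwise the map $H^*(B\Gamma)\to H^*(B\C^*)$, which is nonzero in some positive degree, would factor through $H^*_\Gamma(U)$. Let $U$ be affine. Closed orbits have reductive, hence finite, stabilisers. Every orbit closure contains a closed orbit, so all orbits are closed and the affine quotient is geometric. By Luna's slice theorem the higher direct images of $\Q$ under $U\to U/\Gamma$ have stalks $H^*(\Gamma/\Gamma_u)=H^*(\Gamma)$. The Leray--Hirsch argument now gives degeneration and (\ref{div}), cf.\ \cite[theorem 2]{ps}. The isomorphism can be chosen multiplicative because $H^*(\Gamma)$ is an exterior algebra. Finally, the ideals $H^{\geq i}(U/\Gamma)\cdot H^*(U)$ are mixed Hodge substructures with successive quotients $H^i(U/\Gamma)\otimes H^*(\Gamma)$. $\clubsuit$

\subsection{The ideal of relations}

Let $Y$ be the bundle of lines in $E^*$. The line bundle $\mathcal O_Y(1)$ is very ample, and its space of sections is $\Pi$. Let $J$ be its bundle of 1-jets. An element of $\Pi$ lies in $U=U_{\dd,A}$ exactly when its jet vanishes nowhere on $Y$ (the Cayley trick). For a connected reductive group $\Gamma$ acting on $(X,E)$, set
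$$I_\Gamma=\ker\bigl(H^*(B\Gamma)\to H^*_\Gamma(U)\bigr).$$

\begin{Prop}\label{ideal}
The variety $\Sigma$ is irreducible, and $I_\Gamma$ consists of the classes $\int_Y c_{\rm top}(J)\eta$ with $\eta\in H^*_\Gamma(Y)$.
\end{Prop}

{\bf Proof.} The kernel $\tilde\Sigma$ of the surjection $\Pi\times Y\to J$ is a vector bundle over $Y$ that maps properly onto $\Sigma$. The ideal $I_\Gamma$ is the image of the equivariant Borel--Moore homology of $\Sigma$ in that of $\Pi$, which is $H^*(B\Gamma)$. The target is pure, and a proper surjection is onto on the lowest weight part of Borel--Moore homology \cite[section 8.2]{del}. So we may replace $\Sigma$ by $\tilde\Sigma$, and the Thom isomorphism gives the result. $\clubsuit$

Let $\Phi^+$ be the set of positive roots of $G$. Denote the simple roots by $\alpha_i$, the fundamental weights by $\varpi_i$ and the Weyl group by $W$. Let $\mathfrak h$ be the rational span of the weights, and set $S=\mathrm{Sym}\,\mathfrak h$. The {\it coordinates} of $x\in\mathfrak h_\R$ are the numbers $x_i=\langle x,\alpha_i^\vee\rangle$.

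We identify $H^*(BG)\subset H^*_G(X)\subset H^*_G(G/B)$ with $S^W\subset S^{W_P}\subset S$ in such a way that $\lambda=c_1(A)$ is dominant. The nonzero coordinates of $\lambda$ are then the degrees of $A$ on the Schubert curves. The Chern roots of $TX$ form the set $\Psi$ of positive roots outside the Levi subgroup of $P$; we put $c_j=c_j(TX)$. Integration over $G/B$ is the surjective $S^W$-linear map
$$\cA:S\to S^W,\qquad \cA(g)=\sum_{w\in W}w\Bigl(g\Big/\prod_{\alpha\in\Phi^+}\alpha\Bigr).$$

Put $\xi=c_1(\mathcal O_Y(1))$. The jet sequence and the relative Euler sequence give
\begin{equation}\label{euler}
c_{\rm top}(J)=c_k(E)\prod_{\alpha\in\Psi}(\xi-\alpha).
\end{equation}
The push-forward of $\xi^{k-1+j}$ to $X$ is $h_j(\dd)\lambda^j$. So the push-forward of (\ref{euler}) is $d_1\cdots d_k\,e$, where
\begin{equation}\label{e}
e=e(\lambda)=\sum_j(-1)^jh_{n-k+1-j}(\dd)\,\lambda^{n+1-j}c_j.
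\end{equation}
By the projection formula for $G/B\to X$, we have
\begin{equation}\label{incl}
\cA(eS)\subset I_G.
\end{equation}

\subsection{A positivity statement}

Let $F$ be a smooth projective variety of dimension $n_0$ with a very ample line bundle $L$. The numbers $\int_Fc_i(J^1L)c_1(L)^{n_0-i}$ are positive for $0\leq i\leq n_0-\delta$ and zero for larger $i$, where $\delta$ is the {\it defect}, i.e., $\delta+1$ is the codimension of the dual variety (see \cite{tev}).

We use the following part of the classification of F.~Knop--G.~Menzel and D.~Snow \cite{km,snow}. If a polarised flag variety of a semisimple group has defect $\delta>0$, then one of its factors is $\C P^a$, the Grassmannian $G_2(\C^{2a+1})$ with $a\geq2$, or the 10-dimensional spinor variety, polarised by the generator of its Picard group; moreover, $\delta\leq a$, $\delta\leq 2$ or $\delta\leq 4$ respectively. The corresponding simple group is $\SL_{a+1}$ or $\mathrm{Sp}_{a+1}$ in the first case, $\SL_{2a+1}$ in the second, and $\mathrm{Spin}_{10}$ or $\mathrm{Spin}_9$ in the third. In each case its nontrivial representations have dimension $>\delta$.

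For a parabolic subgroup $Q\supset P$ set $F=Q/P$, $n_0=\dim F$ and $n_1=n-n_0$. With $\tau$ an indeterminate, define
$$\beta_Q=\int_F[\tau^{n_1+1}]\,e(\lambda+\tau)\in\Q.$$

\begin{Prop}\label{pos}
We have $\beta_Q>0$ in each of the following cases:
\begin{enumerate}
\item $d_k\geq 2$;
\item $Q$ contains no simple factor of $G$;
\item $Q=G$, and $\lambda$ has a coordinate $\geq 2$ on each simple factor.
\end{enumerate}
\end{Prop}

{\bf Proof.} The divided difference of $t^j$ at $d_1,\ldots,d_k$ is $h_{j-k+1}(\dd)$. So $e(\lambda+\tau)$ is the divided difference of the polynomial
$$(\lambda+\tau)\prod_{\alpha\in\Psi}(t(\lambda+\tau)-\alpha)=\frac1t\sum_ic_i(J^1A)\bigl((t-1)\lambda+t\tau\bigr)^{n+1-i}.$$
Hence $\beta_Q$ is the divided difference of
$$\psi(t)=t^{n_1}\sum_{i=0}^{n_0}\binom{n+1-i}{n_1+1}\gamma_i\,(t-1)^{n_0-i},\qquad \gamma_i=\int_Fc_i(J^1A)\lambda^{n_0-i}.$$
The normal bundle of $F$ is trivial, so $c(J^1A)|_F=c(J^1(A|_F))(1+\lambda)^{n_1}$. Thus all $\gamma_i\geq0$ and $\gamma_0>0$. As a polynomial in $t-1$, therefore, $\psi$ has degree $n$ and nonnegative coefficients. The term $(t-1)^j$ contributes $h_{j-k+1}(d_1-1,\ldots,d_k-1)\geq 0$. In case 1 this is positive for $j=n$.

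In the other cases the defect $\delta$ of $(F,A|_F)$ is at most $n_1$. In case 3 the classification gives $\delta=0$. In case 2 it gives $\delta\leq n_1$, because every simple factor of the Levi subgroup of $Q$ acts nontrivially on the $n_1$-dimensional tangent space of $G/Q$. It follows that all $\gamma_i$ are positive. So $(t-1)^{k-1}$ occurs in $\psi$ with a positive coefficient, and $\beta_Q>0$. $\clubsuit$

\begin{Prop}\label{crit}
Let $\Gamma$ be a connected semisimple group acting on $(X,E)$ and commuting with $\C^*$. If $\beta_G>0$ and $I_\Gamma=H^{>0}(B\Gamma)$, then the division theorem holds for $\Gamma\times\C^*$ acting on $U$.
\end{Prop}

{\bf Proof.} By proposition \ref{ideal}, the ideal $I_{\C^*}\subset\Q[\tau]$ contains $\beta_G\tau$. So $H^1(U)\to H^1(\C^*)$ is onto. In particular, the irreducible variety $\Sigma$ is a hypersurface, and $U$ is affine. The image of $H^*(U)$ in $H^*(\Gamma\times\C^*)$ is a subring that contains $H^1$ and maps onto $H^*(\Gamma)$, so it is the whole ring. Now apply proposition \ref{orbit}. $\clubsuit$

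\section{Hypersurfaces: a $p$-adic estimate}\label{padic}

In this section $\dd=(d)$, so that $e=\lambda\prod_{\alpha\in\Psi}(d\lambda-\alpha)$. We shall see that the term of {\it lowest} order in $d$ dominates the others $p$-adically, for a suitable prime $p$ dividing $d$.

Let $\Lambda$ be the subgroup of $\mathfrak h$ generated by the orbit $W\lambda$. It spans $\mathfrak h$, since $\lambda$ is nonzero on each simple factor. Set $R=\mathrm{Sym}_\Z\Lambda\subset S$. For $\Xi\subset\Phi^+$, let $W_\Xi$ be the group generated by the reflections $s_\alpha$, $\alpha\in\Xi$.

\begin{lemma}\label{integral}
For all $g\in R$ and $\Xi\subset\Phi^+$ we have $\sum_{w\in W_\Xi}w\bigl(g/\prod_{\alpha\in\Xi}\alpha\bigr)\in R$.
\end{lemma}

{\bf Proof.} For a root $\alpha$, let $m_\alpha$ be the positive generator of $\langle\Lambda,\alpha^\vee\rangle\subset\Z$, and put $\bar\alpha=m_\alpha\alpha$. Then $m_{w\alpha}=m_\alpha$ and $(1-s_\alpha)\Lambda=\Z\bar\alpha$. So $\bar\alpha\in\Lambda$, and by the Leibniz rule the operator $\bar\alpha^{-1}(1-s_\alpha)$ preserves $R$.

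Let $\Phi^+_\Xi\supset\Xi$ be the set of positive roots whose reflections lie in $W_\Xi$. Compose the above operators along a reduced word for the longest element of the Coxeter group $W_\Xi$. By the formula for the top divided difference \cite{bgg,dem}, the result is
$$g\mapsto\sum_{w\in W_\Xi}w\Bigl(g\Big/\prod_{\alpha\in\Phi_\Xi^+}\bar\alpha\Bigr).$$
The factors $m_\alpha$ match because, for a reduced word $s_{\beta_1}s_{\beta_2}\cdots$, the elements of $\Phi^+_\Xi$ are the roots $s_{\beta_1}\cdots s_{\beta_{i-1}}\beta_i$. This operator therefore preserves $R$. Apply it to $g\prod_{\alpha\in\Xi}m_\alpha\prod_{\alpha\in\Phi^+_\Xi\setminus\Xi}\bar\alpha$. $\clubsuit$

\begin{lemma}\label{hyplemma}
If $\dd=(d)$ with $d\geq3$, then $\cA(eS)$ contains all homogeneous invariants of positive degree.
\end{lemma}

{\bf Proof.} Suppose that this fails in degree $m\geq1$. Then there is a nonzero $W$-invariant linear form $v:S^m\to\Q$ that vanishes on the degree $m$ part of $\cA(eS)$. Scale it so that $v(R^m)=\Z$. Since $R^m=\sum_ww(\lambda R^{m-1})$, there is an $\eta\in R^{m-1}$ with $v(\lambda\eta)=1$. Consider the element
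$$\frac{(-1)^n}{|W|}\cA\Bigl(e\eta\prod_{\alpha\in\Phi^+\setminus\Psi}\alpha\Bigr)=\frac1{|W|}\sum_{w\in W}w\Bigl(\lambda\eta\prod_{\alpha\in\Psi}\Bigl(1-\frac{d\lambda}{\alpha}\Bigr)\Bigr)$$
of $\cA(eS)$. Expand the product on the right as a sum over the subsets $\Xi\subset\Psi$, and average the term indexed by $\Xi$ over $W_\Xi$ first. Applying $v$, we get
\begin{equation}\label{sum}
0=1+\sum_{\varnothing\neq\Xi\subset\Psi}\frac{(-d)^{|\Xi|}}{|W_\Xi|}\,v(g_\Xi),\qquad g_\Xi=\sum_{w\in W_\Xi}w\Bigl(\frac{\lambda^{|\Xi|+1}\eta}{\prod_{\alpha\in\Xi}\alpha}\Bigr).
\end{equation}
By lemma \ref{integral}, each $v(g_\Xi)$ is an integer.

The group $W_\Xi$ acts faithfully on the rational span of $\Xi$, whose dimension is at most $j=|\Xi|$. By Minkowski's bound \cite{mink}, the exponent of a prime $p$ in the order of a finite subgroup of $\GL_j(\Q)$ is at most
$$\sum_{i\geq0}\left\lfloor\frac{j}{p^i(p-1)}\right\rfloor<\frac{jp}{(p-1)^2}.$$
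So this exponent is less than $j$ for odd $p$, and less than $2j$ for $p=2$. As $d\geq3$, either $d$ has an odd prime divisor $p$, or $4$ divides $d$, in which case we take $p=2$. In both cases each $d^{|\Xi|}/|W_\Xi|$ in (\ref{sum}) has positive $p$-adic valuation. This gives $0\equiv1\pmod p$, a contradiction. $\clubsuit$

\section{Complete intersections of large degree}\label{large}

Here we let $S$ act on polynomial functions on $\mathfrak h_\R$ by differential operators with constant coefficients. The operator given by $g\in S$ is denoted by $g(\partial)$, or by $\partial_g$ if $g\in\mathfrak h$.

\subsection{An inequality for invariant polynomials}

\begin{lemma}\label{ineq}
There is a constant $C$, depending only on $G$, with the following property. Let $\Theta$ be a set of nodes that meets every component of the Dynkin diagram. Let $\theta>0$, and let $\mu=\sum_{i\in\Theta}\mu_i\varpi_i$ with $\mu_i\geq\theta$ for all $i\in\Theta$. Set
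$$K=\{x\in\mathfrak h_\R\mid 0\leq x_i\leq\mu_i\mbox{ for }i\in\Theta,\ 0\leq x_i\leq\theta\mbox{ for }i\notin\Theta\}.$$
Then every $W$-invariant polynomial $q$ with $q(0)=0$ satisfies
$$\max_K|q|\leq C\max_K|\partial_\mu q|.$$
\end{lemma}

{\bf Proof.} For a set of nodes $Z$, let $\pi_Z$ be the operator of averaging over the subgroup generated by the $s_{\alpha_j}$, $j\in Z$. If $\chi$ is dominant, then $\chi-\pi_Z\chi$ is a nonnegative combination of these $\alpha_j$. So $(\pi_Z\chi)_i=0$ for $i\in Z$, and $(\pi_Z\chi)_i\geq\chi_i$ for $i\notin Z$.

Starting from a point of $K$, move with velocity $-\pi_Z\mu$, where $Z$ is the set of coordinates that vanish at the current point. The set $Z$ only grows and no coordinate increases, so we get a broken line in $K$. Along it we have $\partial_{\pi_Z\mu}q=\partial_\mu q$, because $q$ is invariant. It suffices to show that we reach the origin in a time bounded in terms of $G$.

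By time 1 we have $Z\supset\Theta$, and all coordinates are at most $\theta$. Suppose that some component of the diagram is not yet contained in $Z$, and choose $b\in\Theta$ in this component. The dominant vector $\pi_Z\varpi_b$ is nonzero, since any two fundamental weights of a simple group have a positive inner product. One of its coordinates is thus at least some $c>0$ depending only on $G$. The same coordinate of $\pi_Z\mu$ is at least $c\theta$, so $Z$ grows within time $1/c$. We can take $C=1+\mathrm{rk}(G)/c$. $\clubsuit$

\subsection{Passing to the limit}

\begin{lemma}\label{cilemma}
There is an $N$, depending only on $G$, such that $\cA(eS)$ contains all homogeneous invariants of positive degree whenever $\mu=d_k\lambda$ has a coordinate $\geq N$ on each simple factor.
\end{lemma}

{\bf Proof.} {\it Step 1: a differential equation.} Suppose that the ideal $\cA(eS)$ misses a basic invariant, of degree $m$ say. Choose a nonzero linear form $v$ on $(S^W)^m$ that vanishes on the degree $m$ part of the ideal. Let $\phi$ be the homogeneous polynomial of degree $|\Phi^+|+m$ such that $g(\partial)\phi=v(\cA(g))$ for all $g\in S$ of this degree. Then $\phi$ is nonzero and anti-invariant, and $e(\partial)\phi=0$. Hence $\phi=\Delta q$, where $\Delta(x)=\prod_{\alpha\in\Phi^+}\langle x,\alpha^\vee\rangle$ and $q\neq0$ is an invariant polynomial of degree $m$. By (\ref{e}),
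\begin{equation}\label{pde}
\sum_j(-1)^j\kappa_j\,\partial_\mu^{\,n+1-j}c_j(\partial)(\Delta q)=0,\qquad\kappa_j=h_{n-k+1-j}\Bigl(\frac{d_1}{d_k},\ldots,\frac{d_k}{d_k}\Bigr).
\end{equation}
The $\kappa_j$ are bounded in terms of $n$, and $\kappa_0\geq1$.

{\it Step 2: the limit equation.} If the lemma is false, there is a counterexample for each $N$. Passing to a subsequence, we may assume that $P$, $k$ and $m$ are constant, that the $\kappa_j$ converge, and that each coordinate $\mu_i$ is constant or tends to infinity. The set $\Theta$ of nodes with $\mu_i\to\infty$ meets every component of the diagram.

Let $Q\supset P$ be the parabolic subgroup whose Levi subgroup has the nodes outside $\Theta$, and define $F,n_0,n_1$ as in proposition \ref{pos}. Let $W_0,\mathfrak h_0,\Delta_0$ be the analogues of $W,\mathfrak h,\Delta$ for the semisimple part of this Levi subgroup. Denote the restriction $S\to\mathrm{Sym}\,\mathfrak h_0$ by $g\mapsto g^0$.

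Substitute $x_i=\mu_iy_i$ for $i\in\Theta$ and $x_i=z_i$ for $i\notin\Theta$, and regard the $z_i$ as coordinates on $\mathfrak h_0\otimes\R$. Put $D=\sum_{i\in\Theta}\partial/\partial y_i$. Along a further subsequence the following statements hold.
\begin{itemize}
\item We have $\partial_\mu=D+\mu^0(\partial_z)$ with $\mu^0$ constant, and $c_j(\partial)$ tends to $c_j^0(\partial_z)$.
\item Each of the $n_1$ factors of $\Delta$ that involve $y$ tends, after rescaling, to a linear form $\ell_i(y)$ with $D\ell_i=1$. The product of the other factors is $\Delta_0(z)$.
\item After rescaling, $q$ tends to a nonzero polynomial $q_\infty(y,z)$. It is $W_0$-invariant as a function of $z$, since the action of $W_0$ on the variables $y$ tends to the trivial one.
\end{itemize}
Let $\kappa_j$ now stand for the limit values, and define $b_i\in\mathrm{Sym}^i\,\mathfrak h_0\otimes\R$ by
$$\sum_j(-1)^j\kappa_j(\tau+\mu^0)^{n+1-j}c_j^0=\sum_i\tau^{n+1-i}b_i.$$
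The limit of (\ref{pde}) is
\begin{equation}\label{lim}
\sum_iD^{n+1-i}\,b_i(\partial_z)\bigl(\Delta_0\,\ell_1\cdots\ell_{n_1}\,q_\infty\bigr)=0.
\end{equation}

{\it Step 3: separating the variables.} Let $s$ be the degree of $q_\infty$ in $z$, and let $q_s$ be its component of this degree. We claim that $Dq_s\neq0$. Fix $\theta>0$. For all late members of the sequence, lemma \ref{ineq} applies to $\sum_{i\in\Theta}\mu_i\varpi_i$. In the limit it gives $\max|q_\infty|\leq C\max|Dq_\infty|$ on the box $0\leq y_i\leq1$, $0\leq z_i\leq\theta$. As $\theta\to\infty$, the left side is asymptotic to a positive multiple of $\theta^s$. If $Dq_s$ were zero, the right side would be $O(\theta^{s-1})$. This proves the claim.

Let $g\in\mathrm{Sym}\,\mathfrak h_0\otimes\R$ and a polynomial $p(z)$ be homogeneous and $W_0$-invariant, with $\deg p\leq\deg g=s$. Then $g(\partial_z)(\Delta_0p)$ is anti-invariant. So it vanishes if $\deg p<s$, and equals $(g,p)\Delta_0$ for a number $(g,p)$ if $\deg p=s$. This pairing is nondegenerate: if an invariant inner product is used to identify operators with polynomials, then $(\Delta_0p)(\partial_z)(\Delta_0p)>0$ for $p\neq0$. We can therefore choose $g$ so that
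$$g(\partial_z)(\Delta_0q_\infty)=\Delta_0(z)\,u(y),\qquad Du\neq0.$$
Applying $g(\partial_z)$ to (\ref{lim}), we obtain
$$\sum_iD^{n+1-i}(\ell_1\cdots\ell_{n_1}u)\cdot b_i(\partial_z)\Delta_0=0.$$
The terms have different degrees in $z$, so each of them is zero. Take $i=n_0$. Since $D\ell_j=1$ for all $j$ and $Du\neq0$, we have $D^{n_1+1}(\ell_1\cdots\ell_{n_1}u)\neq0$. Hence $b_{n_0}(\partial_z)\Delta_0=0$.

{\it Step 4: the contradiction.} The annihilator of $\Delta_0$ is the ideal generated by the $W_0$-invariants of positive degree \cite{st}. So the class of $b_{n_0}$ vanishes in the cohomology of $Q/B$, and hence in that of $F$.

If $F$ is a point, this contradicts $b_0=\kappa_0\geq1$. Otherwise some nonzero coordinate $\mu_i=d_k\lambda_i$ is constant. Then $d_k$ is bounded, and we may assume that $\dd$ is constant. In this case $\int_Fb_{n_0}$ is a positive multiple of $\beta_Q$, which is positive by case 2 of proposition \ref{pos}. $\clubsuit$

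\section{Complete intersections in $\C P^n$}\label{pn}

In this section $(X,A)=(\C P^n,\mathcal O(1))$, $d_1\geq2$ and $\dd\neq(2)$. Put $a_i=d_i-1$ and $l=n+1-k$. We abbreviate $h_j(a_1,\ldots,a_k)$ to $h_j$, and set
$$H=\sum_jh_jz^j=\prod_i(1-a_iz)^{-1}.$$

Let $\Gamma$ be the product of $\SL_{n+1}$ and of some groups $\SL_r$ or $\GL_r$ acting on disjoint sets of equations of equal degree. Let $\zeta$ be the equivariant hyperplane class. Write the Chern roots of $T\C P^n\oplus\mathcal O$ as $\zeta+x_0,\ldots,\zeta+x_n$, and those of $E$ as $d_i(\zeta+y_i)$. Thus $y_i=0$ for the equations outside the chosen sets. Denote by $\cF_m$ the part of degree $m$ in $x,y$ of the power series
\begin{equation}\label{series}
\cF=\frac1{1+z}\prod_{j=0}^n\frac{1-zx_j}{1+x_j}\prod_{i=1}^k\frac{1+y_i}{1-a_iz-d_iy_iz}.
\end{equation}

\begin{lemma}\label{gens}
The ideal $I_\Gamma$ is generated by the classes $[z^K]\cF_m$ with $m\geq1$ and $l\leq K\leq l+m-1$.
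\end{lemma}

{\bf Proof.} By proposition \ref{ideal}, it is generated by the integrals over $Y$ of $\zeta^{m-1-b}(\xi-\zeta)^bc_{\rm top}(J)$, $0\leq b\leq m-1$. The product over $\Psi$ in (\ref{euler}) is represented by the polynomial $\xi^{-1}\bigl(\prod_j(\xi-\zeta-x_j)-\prod_j(-\zeta-x_j)\bigr)$. By the push-forward formula for projective bundles, the integral is the coefficient of $\xi^{-1}\zeta^{-1}$ in
$$\frac{\zeta^{m-1-b}(\xi-\zeta)^b}{\xi}\prod_j\frac{\xi-\zeta-x_j}{\zeta+x_j}\prod_i\frac{d_i(\zeta+y_i)}{\xi-d_i(\zeta+y_i)},$$
expanded first in $\xi^{-1}$ and then in $\zeta^{-1}$. We have omitted the term with $\prod_j(-\zeta-x_j)$, as it produces no negative powers of $\zeta$. The substitution $\xi=\zeta(1+1/z)$ turns this coefficient into $d_1\cdots d_k\,[z^{l+b}]\cF_m$. $\clubsuit$

\begin{lemma}\label{pnlemma}
Let $\Gamma=\SL_{n+1}\times\SL_r$, where $k\leq n$ or $r=1$. Then $I_\Gamma=H^{>0}(B\Gamma)$.
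\end{lemma}

{\bf Proof.} The ring $H^*(B\Gamma)$ is generated by the power sums $p_m(x)$, $2\leq m\leq n+1$, and $p_m(y)$, $2\leq m\leq r$. It suffices to obtain each of them modulo decomposable elements. Let $d=a+1$ be the degree of the $r$ equations, and set $\omega=d/(1-az)$. Taking the logarithm of (\ref{series}), we find that, modulo decomposables,
\begin{equation}\label{lin}
(-1)^mm\,\cF_m\equiv p_m(x)\,\cU-p_m(y)\,\cV,
\end{equation}
where
$$\cU=H\,\frac{1-(-z)^m}{1+z},\qquad\cV=H\,\frac{1-(-z\omega)^m}{1+z}.$$
We denote the coefficients of these series by subscripts. Our assumptions on $\dd$ give $0<h_0<h_1<\cdots$, so
$$\cU_K=h_K-h_{K-1}+\cdots\pm h_{K-m+1}>0\quad\mbox{for all }K\geq0.$$
This settles the degrees $m>r$.

Let $2\leq m\leq r$; then $l\geq1$. Since $\omega-1=a(1+z)/(1-az)$, the series $\cT=(-1)^m(\cU-\cV)$ equals
$$z^mH\,\frac a{1-az}\,(1+\omega+\cdots+\omega^{m-1})=z^mH\sum_{j\geq0}\sigma_jz^j,$$
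with all $\sigma_j>0$. We claim that $\cT_K/\cU_K$ is strictly increasing for $K\geq m-1$.

We have $\cT_{m-1}=0<\cT_m$, so let $K\geq m$. The sequence $(h_j)$ is a convolution of geometric sequences, hence log-concave: the ratio $h_{j+1}/h_j$ does not increase. Consequently
$$\frac{\cT_K}{h_{K-m}}=\sum_{j=0}^{K-m}\sigma_j\frac{h_{K-m-j}}{h_{K-m}}$$
is strictly increasing, as no term decreases and a new positive term appears at each step. On the other hand, $\cU_K/h_{K-m}$ is the sum of the terms
$$\Bigl(\frac{h_{K-2j}}{h_{K-2j-1}}-1\Bigr)\frac{h_{K-2j-1}}{h_{K-m}},\qquad0\leq2j\leq m-2,$$
and, for odd $m$, of $h_{K-m+1}/h_{K-m}$. All the factors here are positive and nonincreasing in $K$. This proves the claim.

It follows that the coefficients of $z^{l+m-2}$ and $z^{l+m-1}$ in (\ref{lin}) are linearly independent combinations of $p_m(x)$ and $p_m(y)$. We conclude by lemma \ref{gens}. $\clubsuit$

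\section{Proofs of the theorems}\label{proofs}

\subsection{Proofs of theorems \ref{hyp} and \ref{ci}}

Take $N\geq2$ as in lemma \ref{cilemma}. Under the hypotheses of either theorem we have $\beta_G>0$, by case 1 or case 3 of proposition \ref{pos}. By (\ref{incl}) and lemma \ref{hyplemma}, respectively lemma \ref{cilemma}, we have $I_G=H^{>0}(BG)$. Both theorems now follow from proposition \ref{crit}. $\clubsuit$

\subsection{Proofs of theorem \ref{proj} and corollary \ref{quest}}

The division theorem is not affected by replacing the group with a finite cover. So the positive part of theorem \ref{proj} follows from lemma \ref{pnlemma} and propositions \ref{pos} and \ref{crit}.

If $k=n+1$ and $r\geq2$, consider the element of $U_{\dd,n}$ whose $i$-th equation is the $d_i$-th power of the $i$-th variable. Its stabiliser contains $\C^*$, so the orbit map is not surjective in cohomology, by the proof of proposition \ref{orbit}.

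For $\Gamma=\SL_{n+1}\times\SL_r\times\SL_{r'}$ we have $H^2(B\Gamma)=0$ and $\dim H^4(B\Gamma)=3$, whereas lemma \ref{gens} gives only two relations of degree 2. So surjectivity fails for $\Gamma$, and hence for $\Gamma\times\C^*$. $\clubsuit$

\medskip
We turn to the corollary. If the degrees are not all equal, then $\dim H^1(\mathbf G_{\dd,n})\geq2$, while $\dim H^1(U_{\dd,n})=1$. If they are all equal, then $\mathbf G_{\dd,n}=\GL_k$, and by proposition \ref{crit} we need to show that $I_{\SL_k}=H^{>0}(B\SL_k)$. For $k\leq n$ this follows from lemma \ref{pnlemma} by setting $x=0$. For $k=n+1$ it follows from (\ref{lin}), since $l=0$ and $\cV_0=1$. This proves the first assertion.

For equal degrees, $\GL_{n+1}\times\SL_k$ is a finite cover of $\mathcal G=\mathcal G_{\dd,n}$, so the second assertion is a case of theorem \ref{proj}. Moreover, $\mathcal G/\GL_k=\PGL_{n+1}$, the variety $U_{\dd,n}/\GL_k$ is smooth and affine, and the map
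$$H^*(B\PGL_{n+1})\to H^*_{\PGL_{n+1}}(U_{\dd,n}/\GL_k)=H^*_{\mathcal G}(U_{\dd,n})$$
factors through $H^*(B\mathcal G)$. Proposition \ref{orbit} gives the positive part of the third assertion.

Finally, let $\dd=(2,2,3)$ and $n=4$. The group $\mathbf G_{\dd,n}$ acts freely and is an extension of $\GL_2\times\GL_1$ by a unipotent group. By proposition \ref{orbit}, it suffices to show that $p_2(x)\notin I_\Gamma$ for $\Gamma=\SL_5\times\GL_2\times\GL_1$. Here $l=2$ and $H=1+4z+11z^2+26z^3+\cdots$. Lemma \ref{gens} gives one linear relation, $\rho=16(y_1+y_2)+23y_3$, and two quadratic ones. At $x=0$ the latter are
\begin{gather*}
12(y_1^2+y_2^2)+28y_1y_2+37(y_1+y_2)y_3+24y_3^2,\\
44(y_1^2+y_2^2)+86y_1y_2+132(y_1+y_2)y_3+117y_3^2.
\end{gather*}
Their values are $-4$ and $2$ at $y=(1,-1,0)$, and $-2380$ and $17550$ at $y=(23,23,-32)$. Both points lie on the plane $\rho=0$, so the two forms are linearly independent modulo $\rho$. Hence no nonzero element of $I_\Gamma$ of degree 2 is free of $y$. $\clubsuit$

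\section{Discussion}\label{disc}

\subsection{Chow rings}

The relations of proposition \ref{ideal} are classes of algebraic cycles supported on $\Sigma$. So, in all cases where we have proved the division theorem for a group $\Gamma$ acting on $U_{\dd,A}$, the rational Chow ring of the stack $[U_{\dd,A}/\Gamma]$ is $\Q$. In particular, this holds for the moduli stack of smooth complete intersections of $k$ hypersurfaces of the same degree $d\geq2$ in $\C P^n$, for all $2\leq k\leq n$. A.~Di~Lorenzo \cite{dl} proved this for $k=2$, $n\geq3$, subject to the nonvanishing of an explicit quantity, and treated some intersections of three quadrics by computer.

\subsection{Finite stabilisers do not suffice}

One might hope that division holds whenever $\Sigma$ is a hypersurface and all stabilisers are finite. This is false. Let $Z$ be the five-dimensional adjoint variety of $G_2$, and let $A'$ be any ample line bundle on $X'=\C P^1\times Z$.

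\begin{Prop}
Let $G=\SL_7\times\SL_2\times G_2$, $X=\C P^6\times X'$ and $A=\mathcal O(1)\boxtimes A'$. Then $U_{(1),A}$ is affine and all stabilisers in $\tilde G$ are finite, but the division theorem fails.
\end{Prop}

{\bf Proof.} By the Cayley trick, $U_{(1),A}$ is the space of nowhere vanishing sections $(f_1,\ldots,f_7)$ of $E'=(A')^{\oplus7}$ on $X'$. It is the complement of the resultant hypersurface, so it is affine. By (\ref{euler}), every element of $I_G$ has the form $\int_{X'}c_7(E')\eta$. The degree 2 part of $I_G$ thus has dimension at most $\dim H^2(X')=2$, while $\dim H^4(BG)=3$. So division fails.

If some stabiliser is infinite, then some $(f_1,\ldots,f_7)$ is fixed by a nontrivial one-parameter subgroup, as in the proof of proposition \ref{orbit}. Its projection $\gamma$ to $\SL_2\times G_2$ is nontrivial, because the $f_i$ are linearly independent. We may take the $f_i$ to be weight vectors for $\gamma$. On a component $M$ of the fixed locus of $\gamma$, only those $f_i$ whose weight is the weight of $A'|_M$ can be nonzero. There must be at least $\dim M+1$ of them.

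If $\gamma$ acts trivially on $Z$, this requires 12 sections. So suppose that it does not. The six fixed points in $Z$ of a maximal torus containing $\gamma$ correspond to the long roots, and their weights form a multiset $\Omega=\{\pm a,\pm b,\pm(a+b)\}$ with at least three distinct values. Each value occurs at most twice. Two points with the same weight are exchanged by the reflection in a root that vanishes on $\gamma$, so they lie on a fixed curve.

If $\gamma$ acts trivially on $\C P^1$, we therefore need at least $6+3$ sections. Otherwise the multiset of the seven weights of the $f_i$ contains two different translates of $\Omega$. This forces $\Omega$ to be an arithmetic progression with six distinct terms, hence proportional to $\{\pm1,\pm3,\pm5\}$. That is impossible, since $1+3\neq5$. $\clubsuit$

As $A'$ is arbitrary, the example also shows that the hypothesis of theorem \ref{ci} has to be imposed on every factor.

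\subsection{Some open questions}

The following problems are not settled by our arguments.
\begin{itemize}
\item The proof of theorem \ref{ci} gives no explicit value of $N$. What is the list of exceptions for a simple group? For hypersurfaces in a flag variety of Picard number one, theorem \ref{hyp} leaves only the degrees 1 and 2.
\item Does theorem \ref{ci} extend to sums of ample line bundles that are not powers of a single one?
\item For which unequal degrees does the division theorem hold for $\PGL_{n+1}$ acting on $U_{\dd,n}/\mathbf G_{\dd,n}$? Lemma \ref{gens} decides each given case by a finite computation.
\end{itemize}

\end{document}
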